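\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\begin{document}

\begin{titlepage}
\begin{center}
{\huge{\sc Essay on Gravitation}}
\vskip.3cm
{\huge{\bf Relaxation of the Cosmological Constant}}
\vskip.15cm
{\huge{\bf in Brane--Worlds and}}
\vskip.2cm
{\huge{\bf the Growth of a Bulk Horizon}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
\noindent
Asymmetrically warped brane worlds can be flat for a range of vacuum energies.
The original examples need a naked singularity or exotic matter, and nothing
drives them toward the flat state. In this essay we remove these three defects.
We place a brane between a neutral black hole and an overcharged
Reissner--Nordstr\"om region. With the null energy condition obeyed everywhere
and the backreaction treated exactly, we prove that every homogeneous, spatially
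flat brane universe in this geometry that contains viscous, radiating matter
relaxes to Minkowski space. The end point is the unique state of largest horizon
entropy, and the brane flattens again after each phase transition. A second,
hidden brane gives a finite Planck mass and a massless graviton without changing
this evolution. The price is one tuning, independent of the visible vacuum
energy, and a Planck mass that grows with time. Gravitational waves outrun light
by an amount bounded below by the vacuum energy that has been absorbed.
\end{abstract}
\end{titlepage}

In General Relativity every form of energy curves spacetime, including the energy
of the vacuum. The vacuum energy of particle physics is large and changes at each
phase transition, yet the universe is very nearly flat. One would like some field
to adjust itself and cancel the effect, but Weinberg showed that in four
dimensions, under mild assumptions, this only moves the fine-tuning elsewhere
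\cite{Weinberg}. If we live on a brane there is another possibility: the vacuum
energy may bend the extra dimension and leave the brane flat \cite{RubSha,RS}.
The first ``self-tuning'' models of this kind \cite{ADKS,KSS} relied on naked
singularities, and their flat solutions turned out to be dynamically unstable
\cite{BCG}.

Cs\'aki, Erlich and Grojean \cite{CEG,essay} proposed to use instead the mass and
charge of a bulk black hole as the adjustable quantities. In units where the
anti-de Sitter (AdS) radius is one, their bulk is
\begin{equation}
\label{RN}
ds^2=-r^2f_+\,dt^2+\frac{dr^2}{r^2f_+}+r^2d\vec x^{\,2},\qquad
f_+(r)=1-\frac{\mu}{r^4}+\frac{Q^2}{r^6},
\end{equation}
with electric field $F_{tr}=\sqrt6\,Q/(\kappa r^3)$, where $\kappa^2$ is the 5D
gravitational coupling. The local speed of light $\sqrt{f_+}$ depends on $r$, so
the gravitational sector violates 4D Lorentz invariance. For $\mu>0$ and $Q\ne0$
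the function $f_+$ falls from $+\infty$ to a single minimum and then rises to $1$,
with
\begin{equation}
\label{lambda}
\min_r f_+=1-\lambda,\qquad \lambda=\frac{4\mu^3}{27Q^4}.
\end{equation}
The solution is overcharged, and has no horizon, when $\lambda<1$. To be a working
adjustment mechanism, such a construction has to pass three tests:
\begin{enumerate}
\item Is there a flat brane for every vacuum energy in some interval?
\item Can this be achieved with no naked singularity and no violation of the null
energy condition (NEC)?
\item Does the brane evolve to the flat solution from generic initial data, in
particular after a phase transition?
\end{enumerate}

The model of \cite{CEG,essay} passes only the first. A $\mathbb Z_2$-symmetric
brane of tension $6s/\kappa^2$ that bounds the small-$r$ part of (\ref{RN}) has
Hubble rate
\begin{equation}
\label{Z2}
H^2=s^2-f_+(r).
\end{equation}
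It is flat if it sits at the minimum of $f_+$ and $\lambda=1-s^2$, so the
singularity is naked. Obtaining a horizon requires brane matter that violates the
NEC. Moreover, although the flat solution is isolated among the maximally
symmetric ones, it is not isolated among cosmological ones. For slightly larger
$\mu$ the brane oscillates, with $\max H^2=\lambda-1+s^2$. Radiation emitted into
the bulk increases $\mu$, and so makes the oscillation grow.

Cline and Firouzjahi \cite{CF} showed that the second difficulty is general: the
NEC forbids a static, spatially flat brane with a black hole horizon on each side.
Charmousis, Kiritsis and Nitti \cite{CKN} obtained acceptable Poincar\'e-invariant
solutions by keeping the AdS boundary on one side, at the cost of the massless
graviton, and gave conditions for their linear stability. The motion of the brane
in that framework has been solved in the probe limit, both without \cite{Amariti}
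and with \cite{BP} a bulk black hole. The authors of \cite{Amariti} suggested that
dissipation might trap the brane in a self-tuning vacuum, but left this open,
along with the backreaction. Relaxation to a flat brane has been seen numerically
with two infinite extra dimensions \cite{Niedermann}. A different recent approach
cancels the vacuum energy through a global constraint associated with a preferred
foliation \cite{KMP}.

The purpose of this essay is to pass all three tests in five-dimensional
Einstein--Maxwell theory, and to prove it. As far as we know, no earlier
self-tuning brane model comes with a proof of relaxation from large initial data
with full backreaction. As in the cosmological analysis of \cite{CEG}, the
solutions are homogeneous and isotropic along the brane, and we take them to be
spatially flat. The idea is to cut the overcharged geometry (\ref{RN}) and keep
the side that was thrown away, replacing its naked singularity by an ordinary
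black hole. The brane then lies between an interior that contains a horizon and an
exterior that extends to large $r$. This arrangement, which we borrow from
\cite{CKN,BP}, is outside the scope of the theorem of \cite{CF}. Its advantage for
us is that $\mu$ and $Q$ are conserved while the inner black hole can only grow.
We will see later how to make the volume finite.

The bulk cosmological constant is the same on both sides. The Maxwell field lives
in the exterior, and the components of its potential along the brane vanish there.
This is the boundary condition of a perfect conductor, and also the one implied by
the parity assignment of \cite{CEG}. It needs no term in the brane action, so the
electric flux ends on the brane without adding to its stress tensor. By Birkhoff's
theorem \cite{Bowcock} the exterior is exactly (\ref{RN}), however the brane moves.
We allow the brane to emit massless radiation into the interior, normal to itself.
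Following \cite{LSR}, we describe this by the exact Vaidya solution
\begin{equation}
\label{Vaidya}
ds^2=-r^2f_-\,dv^2+2\,dv\,dr+r^2d\vec x^{\,2},\qquad
f_-=1-\frac{m(v)}{r^4},\qquad T_{vv}=\frac{3\,m'(v)}{2\kappa^2r^3}.
\end{equation}
Its apparent horizon is at $r=m^{1/4}$, with entropy density proportional to
$m^{3/4}$.

Let the brane follow $r(\tau)$, where $\tau$ is its proper time, so that
$H=\dot r/r$. In units of $3/\kappa^2$, let $\sigma>0$ be its vacuum energy,
$\epsilon$ and $p$ the energy density and pressure of its matter, and $J$ the
energy flux that it emits. With $\beta_\pm=\sqrt{f_\pm+H^2}$, the normalization of
the brane velocity gives $\dot v=1/[r(\beta_--H)]$. The relation
$T_{vv}\dot v^2=3J/\kappa^2$ then reads
\begin{equation}
\label{mdot}
\dot m=2r^4(\beta_--H)\,J .
\end{equation}
For the normal pointing to larger $r$, the extrinsic curvatures on the two sides
are $K^i{}_j=\beta_\pm\delta^i_j$ and $K^\tau{}_\tau=\beta_\pm+A_\pm$, where
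\begin{equation}
A_+=\frac{\dot H+rf_+'/2}{\beta_+},\qquad
A_-=\frac{\dot H+2m/r^4+J}{\beta_-}.
\end{equation}
The Israel junction conditions are
\begin{equation}
\label{Israel}
\beta_--\beta_+=\Delta\equiv\sigma+\epsilon,\qquad A_--A_+=-3(\epsilon+p).
\end{equation}
We use the first to express the inner mass as a function of $(r,H,\epsilon)$:
\begin{equation}
\label{m}
m=r^4\left(1+H^2-\beta_-^2\right),\qquad \beta_-=\beta_++\Delta .
\end{equation}
The second, together with energy balance on the brane, gives a closed system,
\begin{equation}
\label{system}
\begin{split}
\dot r&=rH,\qquad\qquad \dot\epsilon=-3H(\epsilon+p)-J,\\
I\dot H&=\frac{2m/r^4+J}{\beta_-}-\frac{rf_+'}{2\beta_+}+3(\epsilon+p),
\qquad I\equiv\frac1{\beta_+}-\frac1{\beta_-}.
\end{split}
\end{equation}
Conversely, (\ref{system}) implies $\dot\beta_+=HA_+$ and hence
$\dot\beta_-=HA_--J$. Differentiating (\ref{m}) then returns (\ref{mdot}). Every
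solution of (\ref{system}) is therefore an exact solution of the 5D equations.

We need very little information about the matter. We take
$p=w(\epsilon,H)\,\epsilon$ and $J=J(\epsilon)$, with smooth functions that satisfy
\begin{equation}
\label{matter}
\begin{gathered}
|w|\le1,\qquad H\,[\,w(0,0)-w(0,H)\,]>0\ \ \mbox{for }H\neq0,\\
J(\epsilon)>0\ \ \mbox{for }\epsilon>0,\qquad J(0)=J'(0)=0 .
\end{gathered}
\end{equation}
The first condition is the dominant energy condition. The second describes bulk
viscosity: the pressure is lower during expansion than during compression. The
others say that the matter radiates, and that its fractional loss rate vanishes as
it cools. An example is $w=w_0-\gamma\tanh H$ with $0<\gamma\le1-|w_0|$, together
with the law $J\propto\epsilon^2$ that holds for graviton emission from a hot brane
\cite{LSR}. The viscosity and the emission may be arbitrarily weak. All sources, in
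the bulk and on the brane, obey the NEC. Our main result is the following.

\begin{quote}
{\it Fix $\mu>0$ and $Q\neq0$ with $\lambda<1$, and assume (\ref{matter}). For every
vacuum energy in the interval
\begin{equation}
\label{range}
0<\sigma<1-\sqrt{1-\lambda}
\end{equation}
there is exactly one static brane with $m>0$. It is flat, carries only vacuum
energy, and has the largest horizon entropy among all states with these $\mu$, $Q$
and $\sigma$. Every solution of (\ref{system}) that starts with $m>0$ and
$\epsilon>0$ exists for all future time, stays outside the horizon, and converges
to this brane, with $H$, $\dot H$ and $\epsilon$ tending to zero. Solutions that
start close to it remain close.}
\end{quote}

No parameter of the action is tuned here, and the conditions on the initial data
are strict inequalities. We will see that (\ref{range}) holds automatically
whenever a state with $m>0$ exists. As $\lambda$ approaches one, the interval
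fills out $0<\sigma<1$. The proof has three steps.

First we show that the brane is confined. Since
$f_--f_+=\beta_-^2-\beta_+^2=\Delta(\Delta+2\beta_+)$, we have
\begin{equation}
\label{energy}
\mu=m+\frac{Q^2}{r^2}+r^4\Delta(\Delta+2\beta_+).
\end{equation}
This divides the conserved energy among the black hole, the electric field and the
brane. For $m>0$ and $\epsilon\ge0$ each term is positive, so
$Q^2/\mu<r^2<\sqrt\mu/\sigma$. Also $\beta_-<\sqrt{1+H^2}$, while $\beta_+>|H|$
because $f_+>0$. Hence
\begin{equation}
\label{bound}
\Delta<\sqrt{1+H^2}-|H|\le\min\left(1,\frac1{2|H|}\right),
\end{equation}
which bounds both $\epsilon$ and $H$, since $\Delta\geq\sigma$. For any $m_0>0$ the
set ${\cal D}=\{\epsilon\ge0,\ m\ge m_0\}$ is therefore compact. On it
\begin{equation}
\label{outside}
f_->f_+\ge1-\lambda>0,
\end{equation}
so $\beta_\pm$, $I$ and $\beta_--H$ are positive and the system (\ref{system}) is
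smooth. The plane $\epsilon=0$ is invariant, and $\dot m\ge0$ by (\ref{mdot}). A
solution that starts in $\cal D$ thus never leaves it and exists for all future
time.

Inequality (\ref{outside}) says that the brane stays outside the horizon. (The
same protection by an overcharged exterior is known for spherical dust shells
\cite{GaoLemos}.) The only singularity is at $r=0$ in (\ref{Vaidya}), inside the
region $f_-<0$. No signal escapes from this region, since there $r$ decreases along
future-directed causal curves while $m$ does not.

Second, we find the state of largest entropy. From (\ref{m}),
\begin{equation}
\label{derivs}
\frac{\partial m}{\partial\epsilon}=-2r^4\beta_-<0,\qquad
\frac{\partial m}{\partial(H^2)}=-r^4\beta_-I<0 .
\end{equation}
It follows that
\begin{equation}
\label{G}
m\le G(r)\equiv r^4\left[1-\left(\sigma+\sqrt{f_+}\right)^2\right],
\end{equation}
with equality only for $H=\epsilon=0$. By the shape of $f_+$, the set where $G>0$
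is a bounded interval, which is non-empty exactly when (\ref{range}) holds. A
static brane has $J=0$ and so $\epsilon=0$. At $H=\epsilon=0$ the system gives
$I\dot H=G'/(2r^3\beta_-)$, so the static branes are the critical points of $G$.

We claim that the interval contains only one. Put $H=\epsilon=0$ and
$\beta=\beta_-=\sqrt{1-m/r^4}$, so that $\sigma<\beta<1$. Then (\ref{energy})
becomes $\mu=U(r,m)$, where
\begin{equation}
\begin{gathered}
U=m+\frac{Q^2}{r^2}+\sigma r^4(2\beta-\sigma),\\
\partial_mU=1-\frac\sigma\beta>0,\qquad
\partial_rU=-\frac{2Q^2}{r^3}+4\sigma r^3\left(\beta+\frac1\beta-\sigma\right).
\end{gathered}
\end{equation}
Since $G'=-\partial_rU/\partial_mU$, a critical point satisfies
\begin{equation}
\label{static}
Q^2=2\sigma r^6\left(\beta+\frac1\beta-\sigma\right),\qquad m=r^4(1-\beta^2).
\end{equation}
Now hold $\sigma$ and $Q$ fixed and let $\mu$ vary. The solutions of
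(\ref{static}) form a single curve parametrized by $\beta$, along which
\begin{equation}
m^{3/2}=\frac{Q^2(1-\beta^2)^{3/2}}{2\sigma(\beta+1/\beta-\sigma)},\qquad
d\mu=\left(1-\frac\sigma\beta\right)dm .
\end{equation}
So $d\lambda/d\beta$ has the sign of $dm/d\beta$, which is the sign of
\begin{equation}
(1-\beta^2)^2-3\beta^2\left[1+\beta(\beta-\sigma)\right].
\end{equation}
This expression is strictly decreasing for $\sigma<\beta<1$. Hence $\lambda$ either
decreases throughout, or first increases and then decreases. At the end point
$\beta=\sigma$ we have $Q^2=2r^6$ and $\mu=3r^4$, that is, $\lambda=1$. Each value
$\lambda<1$ is therefore taken at most once, which proves the claim.

The single critical point $r_*$ must be the maximum of $G$, and we write
$m_*=G(r_*)$. By (\ref{G}), the point $(r_*,0,0)$ is the only one at which
$m=m_*$. The sets $\{\epsilon\geq0,\ m\ge m_*-\delta\}$ are compact neighborhoods of
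this point in the state space, they shrink to it as $\delta\to0$, and no solution
leaves them. This proves stability.

Third, we show that the maximum is reached. The mass increases to a limit
$m_\infty\le m_*$. On $\cal D$ we have $\dot m\ge cJ$ for some constant $c>0$, so
$\int J\,d\tau$ is finite. Since $\dot J$ is bounded, $J\to0$, and so
$\epsilon\to0$. The solution thus approaches the compact invariant set
${\cal K}=\{\epsilon=0,\ m=m_\infty\}$.

We must exclude the possibility that the matter radiates away while the brane is
still oscillating. Suppose that $m_\infty<m_*$, so that $\cal K$ contains no static
point. With $w_0=w(0,0)$, the system (\ref{system}) gives
\begin{equation}
\label{heat}
\frac{d}{d\tau}\ln\left(\epsilon\,r^{3(1+w_0)}\right)
=g\equiv3H\left[w_0-w(\epsilon,H)\right]-\frac{J(\epsilon)}{\epsilon}.
\end{equation}
By (\ref{matter}), $g$ extends continuously to $\epsilon=0$, where it is positive
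unless $H=0$. On an orbit in $\cal K$, $H$ cannot vanish for a whole interval of
time, for the orbit would then be static. The integral of $g$ along the flow over
one unit of time is therefore a continuous function of the starting point that is
positive on $\cal K$. By compactness it exceeds a positive constant in a
neighborhood of $\cal K$. Our solution eventually stays in this neighborhood, so
(\ref{heat}) forces $\epsilon\,r^{3(1+w_0)}\to\infty$. This is impossible in
$\cal D$. Hence $m_\infty=m_*$, the set $\cal K$ is the single point $(r_*,0,0)$,
and the solution converges to it. Finally $\dot H\to0$, because the right-hand side
of (\ref{system}) is continuous. This completes the proof.

The mechanism is easy to describe. Motion of the brane heats its matter, the heat
falls into the black hole, and the process stops only when no motion is left. It
also handles phase transitions. Suppose that the vacuum energy drops suddenly from
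$\sigma$ to any $\sigma'>0$, with the latent heat $\sigma-\sigma'$ going into
$\epsilon$. Then $r$, $H$, $m$, $\mu$ and $Q$ do not jump, and the result applies
again with $\sigma'$ in place of $\sigma$. After any finite sequence of such
transitions the brane returns to Minkowski space. This is the kind of adjustment
that was conjectured in \cite{CEG,essay}.

The result survives an induced Einstein term $(L/2\kappa^2)\int\sqrt{-g}\,{\cal R}_4$
on the brane \cite{DGP}, provided that $0\le5L\le\sigma^3$ and that initially
$|H|\le1/\sigma$. The equations keep their form, with
$\Delta=\sigma+\epsilon-LH^2$ and $I=1/\beta_+-1/\beta_--2L$. In the region
$|H|\le1/\sigma$ we have $\Delta\ge4\sigma/5$. Then (\ref{energy}) again bounds $r$,
and (\ref{bound}) gives $|H|<5/(8\sigma)$, so the region is never left. Since
$\sigma<1$, we also have $\beta_+\beta_-<1+H^2<2/\sigma^2$, and therefore
$I>2\sigma^3/5-2L\ge0$. Equations (\ref{mdot}), (\ref{derivs}), (\ref{G}) and
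(\ref{heat}) are unchanged, and the proof goes through.

One may worry about inhomogeneities, because a conducting surface in a strong
electric field tends to ripple \cite{Tonks}. We can test this for $L=0$ and
$\sigma\ll1$, neglecting backreaction and treating the bulk as pure AdS. Use the
conformal coordinate $z\propto1/r$ and put the brane at $z=Z(\vec x)$. With tension
$V=3\sigma/\kappa^2$ and conserved flux density $D$, the static energy per unit
volume is
\begin{equation}
E=V\left\langle Z^{-4}\sqrt{1+|\nabla Z|^2}\right\rangle+\frac{D^2}{2C},\qquad
C=\min_\phi\left\langle\int_0^Z\frac{(\partial_z\phi)^2+|\nabla\phi|^2}{z}\,dz\right\rangle .
\end{equation}
Here the brackets average over $\vec x$, and the capacitance $C$ is a minimum over
potentials with $\phi=1$ at $z=0$ and $\phi=0$ on the brane. A flat brane has
$C=2/Z^2$, so it is in stable equilibrium at $Z=1$ when $D^2=8V$. For $Z=1+\xi$
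with $\langle\xi\rangle=0$, insert the trial potential
$\phi=1-z^2+(Z^2-1)(z/Z)^4$. To second order in $\xi$ this gives
\begin{equation}
C\le2+\tfrac{26}{3}\langle\xi^2\rangle+\tfrac12\langle|\nabla\xi|^2\rangle,
\qquad\mbox{and so}\qquad E\ge3V+\tfrac43V\langle\xi^2\rangle .
\end{equation}
In this limit ripples of every wavelength cost energy. We have not established
stability against inhomogeneous perturbations with backreaction.

So far the exterior has infinite volume, and there is no massless 4D graviton. To
obtain one, we end the space on a hidden $\mathbb Z_2$-symmetric brane of pure
tension at $r=R$, with the same conducting boundary condition. Its motion is
governed by (\ref{Z2}). Let it start, moving outward, beyond the largest radius
that the visible brane can reach. There $R^2>Q^2/\mu$ and so $f_+<1$, which means
that for $s\ge1$ it never turns back. The metric between the two branes is still
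(\ref{RN}), so {\it the evolution of the visible brane is exactly as before}. For
$s>1$ the hidden brane reaches infinity at a finite $t$. For the Randall--Sundrum
value $s=1$, its proper time obeys $dt/d\tau_{\rm hid}=1/(Rf_+)$, and
\begin{equation}
\label{R}
\frac{dR}{dt}=f_+(R)\sqrt{\mu-\frac{Q^2}{R^2}}\ \longrightarrow\ \sqrt\mu .
\end{equation}
The extra dimension then has finite volume outside the horizon at all times.

The choice $s=1$ is a tuning, but it does not involve $\sigma$, and no phase
transition on the visible brane upsets it. The visible vacuum energy affects the
hidden brane only through its share of the conserved energy (\ref{energy}), which
enters (\ref{Z2}) as radiation. We thus have a flat brane with untuned vacuum
energy, a regular horizon and a finite extra dimension, all consistent with the
NEC. There is no conflict with \cite{CF}, because the hidden brane is not static.

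These spacetimes retain the signature of asymmetric warping. A transverse traceless
perturbation $h$ obeys the massless wave equation in the bulk. Counting both
$\mathbb Z_2$ copies, its action in the exterior is
\begin{equation}
S=\frac1{4\kappa^2}\int dt\,d^3x\int^{R}r\,dr
\left[\frac{(\partial_th)^2}{f_+}-|\nabla h|^2-r^4f_+(\partial_rh)^2\right].
\end{equation}
Constant $h$ is an exact solution, so there is no mass term. To leading order at
large $R$, the $r$-independent mode is dominated by the upper limit and has action
$\int dt\,d^3x\,R^2[(\partial_th)^2-|\nabla h|^2]/8\kappa^2$. At late times visible
observers measure lengths $r_*\vec x$ and time $\tau\simeq r_*\sqrt{f_+(r_*)}\,t$.
Converting to these units and using (\ref{R}), they find a graviton speed and a
Planck mass
\begin{equation}
\label{signature}
\frac{c_g}{c}=\frac1{\sqrt{f_+(r_*)}}>\frac1{1-\sigma},\qquad
M_{Pl}^2\simeq\frac{\mu\,\tau^2}{\kappa^2r_*^4\sqrt{f_+(r_*)}}>\frac23V\tau^2 .
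\end{equation}
The first inequality is the statement $G(r_*)>0$. The second uses
$\mu/r_*^4>Q^2/r_*^6>2\sigma$, which follows from (\ref{energy}) and
(\ref{static}).

The growth of $M_{Pl}$ is the price of this version of the model. It is familiar
from the four-dimensional adjustment mechanisms of Dolgov and Ford
\cite{Dolgov,Ford}, and a varying Newton constant also arises with detuned branes
\cite{KR}. It is too fast to describe our universe, which in any case is expanding
and not static. We have therefore not solved the observed cosmological constant
problem. What we have shown is that self-tuning by a bulk black hole needs neither
a naked singularity nor exotic matter, and that the growth of the horizon selects
the flat solution. The mechanism also cannot hide the vacuum energy it absorbs. By
(\ref{signature}), gravitational waves exceed the speed of light by a fraction
larger than $\sigma$. The limit $c_g/c-1\le7\times10^{-16}$ from GW170817
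\cite{GW} would already require $\sigma<7\times10^{-16}$, so the timing of
gravitational waves directly limits how much vacuum energy such a bulk can absorb.

\end{document}
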